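\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\RCF}{\mathrm{RCF}}
\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\CODF}{\mathrm{CODF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\suc}{suc}
\DeclareMathOperator{\cmp}{cmp}
\DeclareMathOperator{\dup}{dup}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dom}{dom}
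\DeclareMathOperator{\Th}{Th}

\begin{document}

\title{Ordered and valued fields with few indiscernibles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for all cardinals $\kappa$ and all infinite ordinals $\delta$, $\kappa\to(\delta)_{\RCF,\omega}$ iff $\kappa\to(\delta)^{<\omega}_{\omega}$. Thus an Erd\H{o}s cardinal is exactly what is needed to find indiscernibles among $\omega$-tuples in real closed fields. The same holds in valued fields, and for single elements in closed ordered differential fields. Kaplan and Shelah obtained this equivalence, for limit $\delta$, in a dependent theory built for the purpose. We get it for all infinite $\delta$ in a distal, decidable theory in a finite language. We deduce dichotomies for o-minimal groups, fields of finite dp-rank and large fields.
\end{abstract}

\maketitle

\section{Introduction}

How large must a set be before it is forced to contain an indiscernible sequence? The following notation, which goes back to Grossberg and Shelah \cite[p.~208]{Sh:d}, makes the question precise.

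\begin{defn}
Let $T$ be a complete theory with monster model $\C$, let $\kappa$ be a cardinal, and let $\gamma,\delta$ be ordinals. We write $\kappa\to(\delta)_{T,\gamma}$ if every subset of $\C^{\gamma}$ of size $\kappa$ contains a non-constant indiscernible sequence of length $\delta$.
\end{defn}

The natural benchmark comes from set theory.

\begin{defn}
Let $f$ be a function on the non-empty finite subsets of an ordinal. A set $H$ is \emph{homogeneous} for $f$ if, for $s\subseteq H$, the value $f(s)$ depends only on $|s|$. We write $\kappa\to(\delta)^{<\omega}_{\theta}$ if every such function on $\kappa$ with values in $\theta$ has a homogeneous set of order type $\delta$.
\end{defn}

This relation implies $\kappa\to(\delta)_{T,\theta}$ whenever $|T|\leq\theta$ and $\delta\geq\omega$ (Proposition \ref{prop:easy}), but it is a large cardinal property.

\begin{fact}\label{fac:erdos}\cite[Proposition 7.15]{Kan}
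For a limit ordinal $\delta\geq\omega$, the least $\kappa$ with $\kappa\to(\delta)^{<\omega}_{2}$, if there is one, is uncountable and strongly inaccessible. It is called the $\delta$-Erd\H{o}s cardinal.
\end{fact}

For many tame theories a much smaller $\kappa$ suffices.

\begin{fact}\label{fac:positive}
Let $\mu\geq|T|$.
\begin{enumerate}
\item \cite{Sh:c} If $T$ is stable, then $(2^{\mu})^{+}\to(\mu^{+})_{T,\omega}$.
\item \cite{Sh863} If $T$ is strongly dependent, then $\beth_{|T|^{+}}(\mu)\to(\mu^{+})_{T,n}$ for $n<\omega$.
\item \cite{Wat} If $T$ has bounded $k$-splitting in the sense of Hanson \cite{Han}, then $\beth_{k}(\mu)^{+}\to(\mu^{+})_{T,\omega}$.
\end{enumerate}
\end{fact}

It was conjectured in \cite[p.~209]{Sh:d} that some such bound exists for single elements in every dependent (NIP) theory. Kaplan and Shelah refuted this, and found a dependent theory that meets the benchmark.

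\begin{fact}\label{fac:KS}\cite{KS975}
For each infinite $\theta$ some dependent theory $T$ of size $\theta$ satisfies
\[
\kappa\to(\delta)_{T,1}\iff\kappa\to(\delta)^{<\omega}_{\theta}
\]
for all cardinals $\kappa$ and all limit ordinals $\delta\geq\omega$.
\end{fact}

Their theory consists of infinitely many discrete trees linked by functions. Its language is infinite, and it is not distal, since it has non-constant totally indiscernible sequences. They also modified it to get a strongly dependent example for $\omega$-tuples \cite[Section 6]{KS975}. For a classical theory, the best result we know of stops at the first inaccessible.

\begin{fact}\label{fac:KSRCF}\cite{KS946}
If $\kappa$ is below the first uncountable strongly inaccessible cardinal, then $\kappa\not\to(\omega)_{\RCF,\omega}$.
\end{fact}

This leaves a wide gap, since the $\omega$-Erd\H{o}s cardinal lies above inaccessible and even ineffable cardinals. In particular it leaves room for o-minimality or distality to give something better than an Erd\H{o}s cardinal; compare Shelah's questions in \cite[1.44 and 1.45]{Sh950}. We show that they do not. Let $\CODF$ be Singer's theory of closed ordered differential fields.

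\begin{mainthm}\label{mainA}
For each infinite $\theta$ there is a distal theory $T$ of size $\theta$ such that for all cardinals $\kappa$ and all ordinals $\delta\geq\omega$,
\[
\kappa\to(\delta)_{T,1}\iff\kappa\to(\delta)^{<\omega}_{\theta}.
\]
For $\theta=\omega$ one can take $T=\CODF$. In general one can take $\CODF$ with any $\theta$ distinct elements named.
\end{mainthm}

Distal theories are dependent, so this strengthens Fact \ref{fac:KS} in three ways. The theory is distal; apart from constants it is one classical decidable theory in a finite language; and $\delta$ may be a successor. The derivation serves only to store an $\omega$-tuple in a single element. The underlying result is about fields.

\begin{mainthm}\label{mainB}
Let $\theta$ be infinite and $|T|\leq\theta$. Suppose that $\C$ interprets an ordered field, a non-trivially valued field, or a large field which is not separably closed. Then for all cardinals $\kappa$ and all ordinals $\delta\geq\omega$,
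\[
\kappa\to(\delta)_{T,\theta}\iff\kappa\to(\delta)^{<\omega}_{\theta}.
\]
In particular $\kappa\to(\delta)_{T,\omega}$ iff $\kappa\to(\delta)^{<\omega}_{\omega}$ when $T$ is $\RCF$, $\Th(\mathbb{Q}_{p})$ or a completion of $\ACVF$.
\end{mainthm}

This closes the gap left by Fact \ref{fac:KSRCF}. By Facts \ref{fac:erdos} and \ref{fac:positive}(2), the tuples in Main Theorem \ref{mainB} cannot be taken finite, and no theory as in Main Theorem \ref{mainA} with $\theta=\omega$ is strongly dependent. Some restriction on $\delta$ is also needed: $\omega_{1}\to(2)^{<\omega}_{\omega}$, whereas $\RCF$ has $2^{\aleph_{0}}$ types.

In three familiar classes there is nothing between a bound provable in ZFC and an Erd\H{o}s cardinal. By Theorem \ref{thm:dichotomy}, a countable theory of an o-minimal expansion of an ordered group, of a field of finite dp-rank, or of a large field needs Erd\H{o}s cardinals for $\omega$-tuples exactly when, respectively, it defines an ordered field, is unstable, or is not separably closed.

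\subsection{The idea of the proof}

Let $f$ witness $\kappa\not\to(\delta)^{<\omega}_{\theta}$. A dependent theory cannot code the values of an arbitrary $f$ on all tuples. A field can, however, code one simple operation: given two subsets of a well-ordered set, return a label attached to the first point where they differ. If
\[
A_{S}=\sum_{j\in S}t^{j}\qquad\text{and}\qquad B_{S}=\sum_{j\in S}\ell_{j}t^{j},
\]
then for small $t$ the quotient $(B_{S}-B_{S'})/(A_{S}-A_{S'})$ is close to $\ell_{\min(S\triangle S')}$. With $\omega$-tuples, such operations can be nested to any depth.

It remains to compute $f$ by first differences along a well-chosen indiscernible sequence of ordinals $\xi_{0}<\xi_{1}<\cdots$. Consider the two functions
\[
s\mapsto f(s\cup\{\xi_{0},\dots,\xi_{n-1}\})\quad(s\subseteq\xi_{0}),\qquad
s\mapsto f(s\cup\{\xi_{1},\dots,\xi_{n}\})\quad(s\subseteq\xi_{1}).
\]
If the first is an initial segment of the second, their first difference reveals $s\mapsto f(s\cup\{\xi_{0},\dots,\xi_{n}\})$, and we can go on to $n+1$. If not, their first difference produces an indiscernible sequence that starts below $\xi_{0}$. So when $\xi_{0}$ is as small as possible, the sequence is homogeneous for $f$. This handles limit $\delta$, with no induction on $\kappa$ and no special case for inaccessibles. Successor ordinals are handled by induction on $\delta$.

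Several ingredients are borrowed. The plan of passing an indiscernible sequence through successive trees, using meets and successors until a homogeneous set appears, is due to Kaplan and Shelah \cite{KS975}, although we do not use their theorem. First differences come from the Erd\H{o}s--Hajnal stepping-up lemma, and the successor step uses the Erd\H{o}s--Rado ramification; see \cite{EHMR} for both. Taking a least indiscernible sequence to make regressive functions constant is a standard device for Erd\H{o}s cardinals, associated with Silver and Baumgartner; see \cite{Kan}. Stepping up inside real closed fields appears in \cite{KS946} and, for finite Ramsey numbers, in \cite{CFPSS,EMRS}; the quotient above is the one used in \cite{EMRS}. Our coding is a form of local trace definability in the sense of Walsberg \cite{Wal}. The main new point is the computation of $f$ by first differences alone, which is what lets a field reach beyond inaccessible cardinals.

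\subsection{Description of the paper}

Section \ref{sec:prelim} introduces algebras of first differences and collects what we need about fields. Section \ref{sec:construction} constructs one such algebra, and Section \ref{sec:few} shows that it has few indiscernibles. Section \ref{sec:coding} codes it in a field. The main theorems are proved in Section \ref{sec:main}, and the dichotomies in Section \ref{sec:dichotomy}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}

Throughout, $\theta$ is an infinite cardinal. Definability and interpretability allow parameters. We write $[A]^{n}$ for the set of $n$-element subsets of $A$, and we list the elements of a finite set of ordinals in increasing order, counting from $0$. If $\seq{x_{i}}{i<\delta}$ is a sequence and $u\in[\delta]^{n}$, then $x_{u}$ is the $n$-tuple $\seq{x_{i}}{i\in u}$.

\subsection*{First differences}

Let $W$ be a well-ordered set, and let $\infty$ be a new element above $W$. For $S,S'\subseteq W$ put $\Delta(S,S')=\min(S\triangle S')$, with $\Delta(S,S)=\infty$.

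\begin{defn}\label{def:algebra}
A function $F:X^{2}\to X$ is a \emph{$\Delta$-operation} if there are a well-ordered set $W$, sets $S_{x},S'_{x}\subseteq W$ for $x\in X$, and a function $\ell:W\cup\{\infty\}\to X$ such that
\[
F(x,y)=\ell\bigl(\Delta(S_{x},S'_{y})\bigr)\qquad\text{for all }x,y\in X.
\]
A \emph{$\Delta$-algebra} is a set $X$ with countably many $\Delta$-operations and a function $\chi:X\to\theta$. Its \emph{terms} are built from variables using the operations. Dummy variables are allowed.
\end{defn}

\begin{rem}\label{rem:unary}
Any $G:X\to X$, viewed as $(x,y)\mapsto G(x)$, is a $\Delta$-operation. Take $W=X$ with any well-ordering, $S_{x}=\{x\}$, $S'_{y}=\emptyset$, and let $\ell$ extend $G$.
\end{rem}

\begin{defn}
A sequence $\seq{x_{i}}{i<\delta}$ in a $\Delta$-algebra is \emph{$\chi$-indiscernible} if for every term $\tau$ in $n$ variables, $\chi(\tau(x_{u}))$ is the same for all $u\in[\delta]^{n}$.
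\end{defn}

\begin{rem}\label{rem:derived}
Let $\seq{x_{i}}{i<\delta}$ be $\chi$-indiscernible. Substituting terms into terms shows that the following sequences are $\chi$-indiscernible too:
\begin{enumerate}
\item $\seq{\tau(x_{i})}{i<\delta}$ for a unary term $\tau$;
\item $\seq{\tau(x_{n\cdot i},\dots,x_{n\cdot i+n-1})}{i<\delta}$ for an $n$-ary term $\tau$, if $\delta$ is a limit (so that $n\cdot\delta=\delta$);
\item $\seq{\tau(x_{i},x_{\beta})}{i<\beta}$ for a binary term $\tau$, if $\delta=\beta+1$.
\end{enumerate}
\end{rem}

\subsection*{Separating sets}

All we need from a field is a definable set that distinguishes ``near $0$'' from ``near $1$''.

\begin{defn}
Let $K$ be an infinite field. A set $U\subseteq K$ is \emph{separating} if the following holds. Whenever $r_{0},\dots,r_{m-1}\in K(t)$ have no pole at $0$ and $r_{j}(0)\in\{0,1\}$ for all $j$, there are infinitely many $t_{0}\in K$, not poles of any $r_{j}$, such that
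\[
r_{j}(t_{0})\in U\iff r_{j}(0)=0\qquad\text{for all }j<m.
\]
\end{defn}

A field $K$ is \emph{large} if it is existentially closed in $K((t))$. Large fields form an elementary class \cite{Pop}.

\begin{lem}\label{lem:separating}
\leavevmode
\begin{enumerate}
\item Suppose that $K$ has a non-discrete Hausdorff field topology in which $U$ is a neighborhood of $0$ and $K\setminus U$ is a neighborhood of $1$. Then $U$ is separating. This applies to $(-\frac12,\frac12)$ in an ordered field and to the maximal ideal of a non-trivial valuation ring.
\item A large field which is not separably closed has a definable separating set.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $r_{j}$ are continuous at $0$, and every neighborhood of $0$ is infinite.

(2) The argument is modeled on the Hausdorffness of the \'etale-open topology \cite{JTWY}. Let $p\in K[x]$ be monic, irreducible and separable of degree $d\geq2$, and let $L=K(\alpha)$ where $p(\alpha)=0$. Put
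\[
h_{u}(x)=(1-u)\,x^{d-1}(x-1)+u\,p(x),
\]
which is monic of degree $d$. Let $U(u)$ say that $h_{u}$ has a root. Let $V(u)$ say that there are $y_{0},\dots,y_{d-1}$ such that $\beta=\sum_{i}y_{i}\alpha^{i}$ is a root of $h_{u}$ and the coordinates of $1,\beta,\dots,\beta^{d-1}$ in the basis $1,\alpha,\dots,\alpha^{d-1}$ have non-zero determinant. Using the multiplication table of $L$, both are existential formulas over $K$. In $K$ they define disjoint sets, because $V(u)$ implies that $h_{u}$ is irreducible.

Now work in $K((t))$. If $u\in tK[[t]]$, Hensel's lemma lifts the simple root $1$ of $h_{0}$, so $U(u)$ holds. If $u\in1+tK[[t]]$, it lifts the simple root $\alpha$ of $h_{1}=p$ to a root $\beta\in L[[t]]$ of $h_{u}$. The determinant is $1$ modulo $t$, so $V(u)$ holds.

Given the $r_{j}$ and a finite $Z\subseteq K$, consider the statement that there is $t_{0}\notin Z$, not a pole of any $r_{j}$, with $U(r_{j}(t_{0}))$ when $r_{j}(0)=0$ and $V(r_{j}(t_{0}))$ when $r_{j}(0)=1$. It is existential, and it holds in $K((t))$ with $t_{0}=t$. Hence it holds in $K$, and $U(K)$ is separating.
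\end{proof}

\subsection*{Closed ordered differential fields}

An ordered differential field is an ordered field with a derivation; no compatibility with the order is required.

\begin{fact}\label{fac:codf}
The theory of ordered differential fields has a model completion $\CODF$, which is complete and decidable \cite{Sin}. It is distal, as first observed by Chernikov; see \cite{ACGZ} and \cite[Theorem 4.15]{FK}. Distality is preserved by naming constants \cite{Sim}.
\end{fact}

The following is well known.

\begin{lem}\label{lem:jets}
If $K\models\CODF$, then $\{(b,b',\dots,b^{(m)})\mid b\in K\}$ is dense in $K^{m+1}$.
\end{lem}

\begin{proof}
Given $c_{0},\dots,c_{m}\in K$, order the rational function field $K(z_{0},z_{1},\dots)$ so that $z_{j}-c_{j}$ is infinitesimal over $K$ for $j\leq m$. Extend the derivation by $z_{j}'=z_{j+1}$. Then use that $K$ is existentially closed in this extension.
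\end{proof}

\section{Construction of the algebra}\label{sec:construction}

Fix a cardinal $\kappa>0$. The algebra will depend only on $\kappa$ and $\theta$.

\subsection*{Colorings}

A \emph{coloring of length $\gamma$} is a function $f$ from the non-empty finite subsets of the ordinal $\gamma$ to $\theta$. We write $\lg f=\gamma$. For $\beta\leq\gamma$, the \emph{initial segment} $f\res\beta$ is the restriction of $f$ to subsets of $\beta$. Let $X$ be the set of colorings of length at most $\kappa$, and define
\[
\chi(f)=\begin{cases}f(\{\xi\})&\text{if }\lg f=\xi+1,\\ 0&\text{if $\lg f$ is not a successor.}\end{cases}
\]
For $\eps<\theta$, let $[\eps]$ be the coloring of length $1$ with value $\eps$, so that $\chi([\eps])=\eps$.

Fix a bijection $\pr:\theta\times\theta\to\theta$. For colorings $f,g$ of the same length put $(f\otimes g)(s)=\pr(f(s),g(s))$. Every coloring has a unique expression of this form.

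Well-order the non-empty finite subsets of $\kappa$ by letting $s\prec s'$ iff $\max(s\triangle s')\in s'$. For $\beta<\kappa$, the subsets of $\beta$ are exactly the predecessors of $\{\beta\}$.

\begin{defn}
For distinct $g,h\in X$, let $s(g,h)$ be the $\prec$-first set at which $g$ and $h$ differ, meaning that exactly one of them is defined there, or both are defined and their values differ. Let $\eps(g,h)$ be the least of the one or two values taken there.
\end{defn}

\begin{rem}\label{rem:diff}
The following are immediate.
\begin{enumerate}
\item If $\zeta\in s(g,h)$, then $\zeta\leq\lg g,\lg h$ and $g\res\zeta=h\res\zeta$.
\item Exactly one of $g,h$ takes the value $\eps(g,h)$ at $s(g,h)$.
\item If $\lg g\leq\lg h$, then $s(g,h)\subseteq\lg h$. In this case either $s(g,h)\subseteq\lg g$ or $g$ is an initial segment of $h$.
\end{enumerate}
\end{rem}

\subsection*{The Erd\H{o}s--Rado path}

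The next operation is used only for successor $\delta$.

\begin{defn}\label{def:e}
Let $f\in X$ have length $\xi+1$. Recursively, let $\gamma_{j}$ be the least ordinal $\gamma\leq\xi$ above all $\gamma_{i}$ ($i<j$) such that
\[
f(s\cup\{\gamma\})=f(s\cup\{\xi\})\quad\text{for all finite, possibly empty, }s\subseteq\{\gamma_{i}\mid i<j\}.
\]
As long as $\xi$ has not been chosen it is a candidate, so the recursion ends at some $\nu\leq\xi$ with $\gamma_{\nu}=\xi$. Let $e(f)$ be the coloring of length $\nu$ given by
\[
e(f)(u)=f(\{\gamma_{j}\mid j\in u\}\cup\{\xi\}).
\]
\end{defn}

\begin{lem}\label{lem:e}
Let $f\in X$ and $\xi,\xi'<\lg f$.
\begin{enumerate}
\item If $f(\{\xi\})=f(\{\xi'\})$ and $e(f\res(\xi+1))=e(f\res(\xi'+1))$, then $\xi=\xi'$.
\item If $e(f\res(\xi+1))$ has a homogeneous set of order type $\beta$, then $f$ has one of order type $\beta+1$.
\end{enumerate}
\end{lem}

\begin{proof}
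(1) The two recursions have the same length $\nu$. Suppose they agree before step $j\leq\nu$. By the hypotheses, $f(s\cup\{\xi\})=f(s\cup\{\xi'\})$ for all finite $s\subseteq\{\gamma_{i}\mid i<j\}$. So at step $j$ both choose the least $\gamma<\lg f$ that satisfies one and the same condition. At step $\nu$ this gives $\xi=\xi'$.

(2) Let $H\subseteq\nu$ be homogeneous of order type $\beta$, and let $H'=\{\gamma_{j}\mid j\in H\}\cup\{\xi\}$. For non-empty finite $s\subseteq H'$, replacing $\max s$ by $\xi$ does not change $f(s)$. The resulting value is $f(\{\xi\})$ if $|s|=1$. Otherwise it is the value of $e(f\res(\xi+1))$ on a subset of $H$ of size $|s|-1$. So $H'$ is homogeneous.
\end{proof}

\subsection*{The operations}

\begin{prop}\label{prop:operations}
There are $\Delta$-operations on $X$ with the following properties.
\begin{enumerate}
\item $\dup(f)=f\otimes f$ and $\pi(f\otimes g)=f$. If $\lg f$ is a successor, $e(f)$ is as in Definition \ref{def:e}. If $\lg f=\lg g=\xi+1$, then $\partial(f\otimes g)$ is the coloring of length $\xi$ given by
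\[
s\mapsto\pr\bigl(f(s),g(s\cup\{\xi\})\bigr).
\]
\item If $g$ is a proper initial segment of $h$, then $\suc(g,h)=h\res(\lg g+1)$.
\item $\cmp(g,h)$ is $[1]$ if $\lg g<\lg h$, and $[0]$ otherwise.
\item If $g\neq h$ and $s(g,h)=\{\zeta_{0}<\dots<\zeta_{m-1}\}$, then
\[
C(g,h)=[\pr(m,\eps(g,h))]\qquad\text{and}\qquad D_{k}(g,h)=g\res\zeta_{k}\quad(k<m).
\]
Here there is one operation $D_{k}$ for each $k<\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Values that the statement leaves unspecified will not matter. The functions in (1) are unary, so Remark \ref{rem:unary} applies.

(2) Let $W=X$, well-ordered so that shorter colorings come first. Let $S_{g}=S'_{g}$ be the set of initial segments of $g$, including $g$, and let $\ell$ be the identity on $W$.

(3) Let $W=(\kappa+1)\times2$ with the lexicographic order. Put $S_{g}=\{(\lg g,1)\}$, $S'_{h}=\{(\lg h,0)\}$ and $\ell(\beta,j)=[j]$.

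(4) Let $W$ be the set of triples $(s,\eps,p)$ where $s\subseteq\kappa$ is finite and non-empty, $\eps<\theta$, and $p$ is a coloring of length $\max s$. Order $W$ lexicographically, using $\prec$ on the first coordinate and any well-ordering on the third. Put
\[
S_{g}=S'_{g}=\{(s,\,g(s),\,g\res\max s)\mid s\in\dom g\}.
\]
Let $g\neq h$. For $s\preceq s(g,h)$ we have $g\res\max s=h\res\max s$. Hence $S_{g}$ and $S_{h}$ contain the same triples with first coordinate $\prec s(g,h)$, and
\[
\Delta(S_{g},S_{h})=\bigl(s(g,h),\,\eps(g,h),\,g\res\max s(g,h)\bigr).
\]
The required values of $C$ and $D_{k}$ are functions of this triple.
\end{proof}

From now on $X$ denotes the $\Delta$-algebra with these operations and the function $\chi$.

\begin{rem}\label{rem:lengths}
Let $\seq{x_{i}}{i<\delta}$ be $\chi$-indiscernible in $X$, with $\delta\geq\omega$. Applying $\cmp$ gives the following.
\begin{enumerate}
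\item For $n$-ary terms $\sigma,\tau$, the order relation ($<$, $=$ or $>$) between $\lg\sigma(x_{u})$ and $\lg\tau(x_{u})$ is the same for all $u\in[\delta]^{n}$.
\item The sequence $\seq{\lg x_{i}}{i<\delta}$ is constant or strictly increasing, since it cannot be strictly decreasing.
\end{enumerate}
\end{rem}

\section{Few indiscernibles in the algebra}\label{sec:few}

This section proves the combinatorial core of the paper.

\begin{thm}\label{thm:core}
Let $\delta\geq\omega$, and suppose that $f\in X$ has no homogeneous set of order type $\delta$. Then there is no strictly increasing sequence $\seq{\xi_{i}}{i<\delta}$ of ordinals below $\lg f$ such that $\seq{f\res(\xi_{i}+1)}{i<\delta}$ is $\chi$-indiscernible.
\end{thm}

We argue by induction on $\delta$, for all $f\in X$ at once. In both cases we assume that $\seq{\xi_{i}}{i<\delta}$ is a counterexample and put $x_{i}=f\res(\xi_{i}+1)$.

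\subsection*{The limit case}

Let $\delta$ be a limit ordinal. Among the counterexamples for this $f$, choose one with $\xi_{0}$ least.

\begin{claim}\label{cla:regressive}
Let $\tau$ be an $n$-ary term. Suppose that for every $u\in[\delta]^{n}$ there is $\zeta(u)<\xi_{\min u}$ with $\tau(x_{u})=f\res(\zeta(u)+1)$. Then $\zeta$ is constant.
\end{claim}

\begin{proof}
Let $u_{i}=\{n\cdot i,\dots,n\cdot i+n-1\}$. By Remark \ref{rem:derived}(2), $\seq{f\res(\zeta(u_{i})+1)}{i<\delta}$ is $\chi$-indiscernible. So $\seq{\zeta(u_{i})}{i<\delta}$ is constant or strictly increasing. As $\zeta(u_{0})<\xi_{0}$, the second option contradicts minimality.

Thus $\zeta(u_{0})=\zeta(u_{1})$. By Remark \ref{rem:lengths}(1), $\zeta(u)=\zeta(u')$ whenever $\max u<\min u'$. Since $\delta$ is a limit, any two members of $[\delta]^{n}$ lie below a third.
\end{proof}

For non-empty finite $u\subseteq\delta$ with minimum $i$, let $N(u)$ be the coloring of length $\xi_{i}+1$ given by
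\[
N(u)(s)=\pr\bigl(f(s),\,f(s\cup\{\xi_{j}\mid j\in u,\ j>i\})\bigr).
\]
Put $M(u)=\partial(N(u))$. This has length $\xi_{i}$, and
\[
M(u)(s)=\pr\bigl(f(s),\,f(s\cup\{\xi_{j}\mid j\in u\})\bigr).
\]

\begin{claim}\label{cla:compute}
For every $n\geq1$ there is a term $\tau_{n}$ such that $\tau_{n}(x_{u})=N(u)$ for all $u\in[\delta]^{n}$.
\end{claim}

\begin{proof}
For $n=1$ use $\dup$. Suppose that $\tau_{n}$ is given. For $u\in[\delta]^{n+1}$ put $u^{-}=u\setminus\{\max u\}$ and $u^{+}=u\setminus\{\min u\}$. Then $M(u^{-})$ and $M(u^{+})$ are the values at $x_{u}$ of two fixed terms. Moreover
\[
\lg M(u^{-})=\xi_{\min u}<\lg M(u^{+})\qquad\text{and}\qquad N(u)=M(u^{+})\res(\xi_{\min u}+1).
\]
So it is enough to show that $M(u^{-})$ is always an initial segment of $M(u^{+})$. For then $N(u)=\suc(M(u^{-}),M(u^{+}))$, which defines $\tau_{n+1}$.

Let $s(u)=s(M(u^{-}),M(u^{+}))$. By $\chi$-indiscernibility applied to $C$, neither $m=|s(u)|$ nor $\eps=\eps(M(u^{-}),M(u^{+}))$ depends on $u$. For $k<m$, the $k$-th element $\zeta_{k}(u)$ of $s(u)$ is the length of $D_{k}(M(u^{-}),M(u^{+}))$.

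Suppose that for some $u$, $M(u^{-})$ is not an initial segment of $M(u^{+})$. By Remark \ref{rem:diff}(3),
\[
\zeta_{m-1}(u)<\lg M(u^{-})=\xi_{\min u}.
\]
By Remark \ref{rem:lengths}(1) this inequality holds for all $u$. Now $\pi(D_{k}(M(u^{-}),M(u^{+})))=f\res\zeta_{k}(u)$ is a proper initial segment of $x_{\min u}$, so
\[
\suc\Bigl(\pi\bigl(D_{k}(M(u^{-}),M(u^{+}))\bigr),\,x_{\min u}\Bigr)=f\res(\zeta_{k}(u)+1).
\]
By Claim \ref{cla:regressive} each $\zeta_{k}$ is constant. So $s(u)$ is a fixed set $s\subseteq\xi_{0}$.

By Remark \ref{rem:diff}(2), for every $u$ exactly one of $M(u^{-})(s)$ and $M(u^{+})(s)$ equals $\eps$. Partition the sets $v\in[\omega]^{n}$ according to whether $M(v)(s)=\eps$. Ramsey's theorem gives $u\in[\omega]^{n+1}$ with $u^{-}$ and $u^{+}$ in the same class, a contradiction.
\end{proof}

For $u\in[\delta]^{n}$ we now have
\[
\chi(\tau_{n}(x_{u}))=\chi(N(u))=\pr\bigl(f(\{\xi_{\min u}\}),\,f(\{\xi_{j}\mid j\in u\})\bigr).
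\]
The left side does not depend on $u$. So $\{\xi_{i}\mid i<\delta\}$ is homogeneous for $f$, contrary to the hypothesis.

\subsection*{The successor case}

Let $\delta=\beta+1$ with $\beta\geq\omega$, and assume the theorem for $\beta$. Put $g_{i}=e(x_{i})$ for $i\leq\beta$. This sequence is $\chi$-indiscernible. Since $f(\{\xi_{i}\})=\chi(x_{i})$ is constant, Lemma \ref{lem:e} shows that the $g_{i}$ are pairwise distinct and that $g_{\beta}$ has no homogeneous set of order type $\beta$.

Using $C$, we see that $m=|s(g_{i},g_{j})|$ and $\eps=\eps(g_{i},g_{j})$ do not depend on $i<j\leq\beta$. For $k<m$ let $\zeta_{k}(i,j)=\lg D_{k}(g_{i},g_{j})$, the $k$-th element of $s(g_{i},g_{j})$.

Let $i<\beta$. By Remark \ref{rem:lengths}(2), $\lg g_{i}\leq\lg g_{\beta}$. So by Remark \ref{rem:diff}, $\zeta_{k}(i,\beta)<\lg g_{\beta}$ and
\[
\suc\bigl(D_{k}(g_{i},g_{\beta}),\,g_{\beta}\bigr)=g_{\beta}\res(\zeta_{k}(i,\beta)+1).
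\]
By Remark \ref{rem:derived}(3), these elements form a $\chi$-indiscernible sequence of length $\beta$. The induction hypothesis, applied to $g_{\beta}$, says that $\zeta_{k}(i,\beta)$ is not strictly increasing in $i$. Hence it is constant. In particular $\zeta_{k}(0,\beta)=\zeta_{k}(1,\beta)$ for all $k<m$, and Remark \ref{rem:lengths}(1) gives
\[
s(g_{0},g_{l})=s(g_{j},g_{l})\qquad\text{for all }0<j<l<\omega.
\]

Fix such $j,l$ and call this set $s$. Both $g_{0}$ and $g_{j}$ agree with $g_{l}$ before $s$, so $s\preceq s(g_{0},g_{j})$. Apply Remark \ref{rem:diff}(2) to the pairs $(g_{0},g_{l})$ and $(g_{j},g_{l})$. It shows that either both or neither of $g_{0},g_{j}$ take the value $\eps$ at $s$. Applied to $(g_{0},g_{j})$, the same remark then shows that $s(g_{0},g_{j})\neq s$. Therefore
\[
s(g_{0},g_{1})\succ s(g_{0},g_{2})\succ s(g_{0},g_{3})\succ\cdots,
\]
which is impossible. This proves Theorem \ref{thm:core}.\qed

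\section{Coding in a field}\label{sec:coding}

In this section $X$ may be any $\Delta$-algebra, and $K$ is a field with distinct elements $\seq{c_{\eps}}{\eps<\theta}$. Let $\mathcal{O}\subseteq K(t)$ be the ring of rational functions with no pole at $0$. For $r,r'\in K(t)$, we write $r\equiv r'\pmod{t^{N}}$ if $r-r'\in t^{N}\mathcal{O}$.

A \emph{rational expression} is built from variables and constants by $+,-,\cdot,/$. It is \emph{defined} at a point if its evaluation there involves no division by zero. The important feature of the next lemma is that $R_{\tau}$ depends only on $\tau$.

\begin{lem}\label{lem:approx}
For every $n$-ary term $\tau$ there are a finite set $J_{\tau}$ and a rational expression $R_{\tau}(z_{0},\dots,z_{n-1})$ without constants, where each $z_{i}$ is a tuple of variables indexed by $J_{\tau}$, with the following property.
\begin{itemize}
\item[$\star$] For every finite $Y\subseteq X$, every $\rho:X\to K[t]$ and every $N\geq1$, there is $a:Y\to K[t]^{J_{\tau}}$ such that for all $y_{0},\dots,y_{n-1}\in Y$, the expression $R_{\tau}(a(y_{0}),\dots,a(y_{n-1}))$ is defined in $K(t)$ and
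\[
R_{\tau}(a(y_{0}),\dots,a(y_{n-1}))\equiv\rho(\tau(y_{0},\dots,y_{n-1}))\pmod{t^{N}}.
\]
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $\tau$. If $\tau$ is the $i$-th variable, let $J_{\tau}$ be a singleton, $R_{\tau}=z_{i}$ and $a=\rho\res Y$.

Suppose $\tau=F(\sigma_{0},\sigma_{1})$, where $\sigma_{0},\sigma_{1}$ are regarded as terms in all $n$ variables. Let $J_{\tau}$ be the disjoint union of two copies of $J_{\sigma_{0}}$ and two copies of $J_{\sigma_{1}}$. Put
\[
R_{\tau}=\frac{R^{B}_{\sigma_{0}}-R^{B}_{\sigma_{1}}}{R^{A}_{\sigma_{0}}-R^{A}_{\sigma_{1}}},
\]
where $R^{A}_{\sigma_{i}}$ and $R^{B}_{\sigma_{i}}$ denote $R_{\sigma_{i}}$ written in the variables of the first and second copy of $J_{\sigma_{i}}$.

Let $Y,\rho,N$ be given, with $Y$ non-empty. Let $W,S_{x},S'_{y},\ell$ be as in Definition \ref{def:algebra} for $F$. Put $S^{0}_{x}=S_{x}\cup\{\infty\}$ and $S^{1}_{y}=S'_{y}$. These two sets are always different, and $\Delta(S_{x},S'_{y})=\min(S^{0}_{x}\triangle S^{1}_{y})$.

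Let $Y_{i}$ be the finite set of values of $\sigma_{i}$ on $Y^{n}$. Let $w_{0}<\dots<w_{r}$ list the values $\Delta(S_{x},S'_{y})$ for $x\in Y_{0}$ and $y\in Y_{1}$. For $i<2$ and $x\in X$ define
\[
A_{i}(x)=\sum_{j\leq r,\ w_{j}\in S^{i}_{x}}t^{jN},\qquad
B_{i}(x)=\sum_{j\leq r,\ w_{j}\in S^{i}_{x}}\rho(\ell(w_{j}))\,t^{jN}.
\]
Suppose that $x\in Y_{0}$, $y\in Y_{1}$ and $\Delta(S_{x},S'_{y})=w_{j}$. In $A_{0}(x)-A_{1}(y)$ and in $B_{0}(x)-B_{1}(y)$, the summands of index less than $j$ cancel, and the summand of index $j$ occurs exactly once. Thus, with the same sign in both lines,
\begin{align*}
A_{0}(x)-A_{1}(y)&\in\pm t^{jN}\bigl(1+t^{N}\mathcal{O}\bigr),\\
B_{0}(x)-B_{1}(y)&\in\pm t^{jN}\bigl(\rho(F(x,y))+t^{N}\mathcal{O}\bigr).
\end{align*}
These two statements survive if the four quantities are changed modulo $t^{(r+1)N}$. They imply that the first difference is non-zero, and that the second divided by the first is $\rho(F(x,y))$ modulo $t^{N}$.

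Apply the induction hypothesis four times: to $\sigma_{i}$ with the function $A_{i}$ and with the function $B_{i}$, for $i<2$, each time with precision $(r+1)N$. The four resulting maps together form the required $a$.
\end{proof}

Let $J$ be the disjoint union of all the sets $J_{\tau}$ and one more index $*$. It is countably infinite. For an $n$-ary term $\tau$ and $\eps<\theta$, define a rational expression in $n$ tuples of variables indexed by $J$:
\[
E_{\tau,\eps}(z_{0},\dots,z_{n-1})=\frac{R_{\tau}-c_{\eps}}{R_{\tau}-c_{\eps}+z_{0,*}}.
\]
Here $R_{\tau}$ uses the coordinates in $J_{\tau}$.

\begin{cor}\label{cor:test}
Let $Y\subseteq X$ be finite, and let finitely many terms be given. There is $a:Y\to K[t]^{J}$ with the following property. For each given term $\tau$, each $\eps<\theta$ and all $y_{0},\dots,y_{n-1}\in Y$, the expression $E_{\tau,\eps}(a(y_{0}),\dots,a(y_{n-1}))$ is defined and lies in $\mathcal{O}$. Its value at $t=0$ is $0$ if $\chi(\tau(y_{0},\dots,y_{n-1}))=\eps$, and $1$ otherwise.
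\end{cor}

\begin{proof}
For each given $\tau$, fill the coordinates in $J_{\tau}$ using Lemma \ref{lem:approx} with $\rho(x)=c_{\chi(x)}$ and $N=2$. Let all remaining coordinates, including $*$, be $t$.

If $\chi(\tau(\bar y))=\eps$, the numerator lies in $t^{2}\mathcal{O}$ and the denominator in $t+t^{2}\mathcal{O}$. Otherwise both have the non-zero value $c_{\chi(\tau(\bar y))}-c_{\eps}$ at $t=0$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

We first treat the positive direction. For limit $\delta$ it is in \cite[Proposition 5.1]{KS975}. That argument compares two tuples with a third one lying above both, so a different coloring is needed when $\delta$ has a last element.

\begin{prop}\label{prop:easy}
Suppose that $|T|,|\gamma|\leq\theta$ and $\delta\geq\omega$. If $\kappa\to(\delta)^{<\omega}_{\theta}$, then $\kappa\to(\delta)_{T,\gamma}$.
\end{prop}

\begin{proof}
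Let $\seq{a_{\xi}}{\xi<\kappa}$ be distinct $\gamma$-tuples. For each $k\geq1$, enumerate the relevant formulas so that the type of $a_{u}$, for $u\in[\kappa]^{k}$, becomes a function $p_{u}:\theta\to2$.

Let $v\in[\kappa]^{k+1}$ and $j<k$. Let $u$ and $u'$ be obtained from $v$ by deleting its $(j+1)$-th and its $j$-th element, respectively. So $u$ and $u'$ differ only in place $j$, where $u$ has the smaller entry. Put $d_{j}(v)=*$ if $p_{u}=p_{u'}$. Otherwise put $d_{j}(v)=(\eta,p_{u}(\eta))$, where $\eta$ is least with $p_{u}(\eta)\neq p_{u'}(\eta)$. The function $v\mapsto\seq{d_{j}(v)}{j<|v|-1}$ takes at most $\theta$ values, so it has a homogeneous set $H$ of order type $\delta$.

Suppose that $d_{j}$ has the constant value $(\eta,i)$ on $[H]^{k+1}$. Choose $u,u',u''\in[H]^{k}$ which differ only in place $j$, with increasing entries there. From $d_{j}(u\cup u')$ we get $p_{u'}(\eta)\neq i$, and from $d_{j}(u'\cup u'')$ we get $p_{u'}(\eta)=i$. So the constant value must be $*$.

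Consequently, members of $[H]^{k}$ that differ in only one place give the same type. Any member of $[H]^{k}$ can be turned into the set of the first $k$ elements of $H$ by lowering its entries one at a time, from left to right. Hence $\seq{a_{\xi}}{\xi\in H}$ is indiscernible.
\end{proof}

For the negative direction, assume that $\delta\geq\omega$ and that $f$ witnesses $\kappa\not\to(\delta)^{<\omega}_{\theta}$. We may assume $\kappa>0$. Let $X$ be the algebra of Section \ref{sec:construction}, so that $f\in X$, and put $x_{\xi}=f\res(\xi+1)$ for $\xi<\kappa$.

Let $K$ be a field interpreted in $\C$, with a definable subset $U$ and distinct elements $\seq{c_{\eps}}{\eps<\theta}$. Let $P\subseteq\C$ be a set of size at most $\theta$ over which $K$, $U$ and all the $c_{\eps}$ are definable. Let $\varphi_{\tau,\eps}$ be the formula over $P$ saying that $E_{\tau,\eps}$ is defined and its value lies in $U$.

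\begin{defn}
Let $\Sigma$ be the following set of formulas in variables $\seq{z_{\xi}}{\xi<\kappa}$, each ranging over $K^{J}$. For every $n$-ary term $\tau$, every $\eps<\theta$ and all $\xi_{0},\dots,\xi_{n-1}<\kappa$ (in any order, with repetitions allowed), $\Sigma$ contains
\[
\begin{cases}
\varphi_{\tau,\eps}(z_{\xi_{0}},\dots,z_{\xi_{n-1}})&\text{if }\chi(\tau(x_{\xi_{0}},\dots,x_{\xi_{n-1}}))=\eps,\\
\neg\varphi_{\tau,\eps}(z_{\xi_{0}},\dots,z_{\xi_{n-1}})&\text{otherwise.}
\end{cases}
\]
\end{defn}

\begin{lem}\label{lem:sigma}
If $\seq{a_{\xi}}{\xi<\kappa}$ realizes $\Sigma$, then the $a_{\xi}$ are distinct, and no non-constant sequence of them of length $\delta$ is indiscernible over $P$.
\end{lem}

\begin{proof}
The formula $\varphi_{\cmp,1}(a_{\xi},a_{\xi'})$ holds iff $\xi<\xi'$, so the $a_{\xi}$ are distinct. Suppose that $\seq{a_{\xi_{i}}}{i<\delta}$ is non-constant and indiscernible over $P$. By the same formula, $\seq{\xi_{i}}{i<\delta}$ is strictly monotone, hence strictly increasing. By the definition of $\Sigma$, the sequence $\seq{x_{\xi_{i}}}{i<\delta}$ is $\chi$-indiscernible. This contradicts Theorem \ref{thm:core}.
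\end{proof}

Main Theorem \ref{mainB} follows from Lemma \ref{lem:separating} and the next result.

\begin{thm}\label{thm:separating}
Suppose that $|T|\leq\theta$ and that $\C$ interprets an infinite field $K$ with a definable separating set $U$. Then for all $\kappa$ and all $\delta\geq\omega$, $\kappa\to(\delta)_{T,\theta}$ iff $\kappa\to(\delta)^{<\omega}_{\theta}$.
\end{thm}

\begin{proof}
Proposition \ref{prop:easy} gives one direction. For the other, assume $\kappa\not\to(\delta)^{<\omega}_{\theta}$. By saturation $K$ has $\theta$ distinct elements $c_{\eps}$, so we can form $P$ and $\Sigma$.

Let $\Sigma_{0}\subseteq\Sigma$ be finite. Apply Corollary \ref{cor:test} to the terms that occur in $\Sigma_{0}$ and to the set $Y$ of those $x_{\xi}$ for which $z_{\xi}$ occurs. We get $a:Y\to K[t]^{J}$. Each formula of $\Sigma_{0}$ yields a rational function $E_{\tau,\eps}(a(x_{\xi_{0}}),\dots,a(x_{\xi_{n-1}}))$. Its value at $0$ is $0$ if the formula is positive and $1$ if it is negated.

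For all but finitely many $t_{0}\in K$, substituting $t_{0}$ for $t$ commutes with the evaluation of these finitely many expressions. Since $U$ is separating, we can choose such a $t_{0}$ for which the functions with value $0$ at $0$ land in $U$ and the others do not. Then the tuples $a(x_{\xi})(t_{0})$ satisfy $\Sigma_{0}$.

By saturation, $\Sigma$ has a realization $\seq{a_{\xi}}{\xi<\kappa}$. Replace each coordinate of $a_{\xi}$ by a finite tuple from $\C$ that represents it, and append a fixed enumeration of $P$ of length $\theta$. After reindexing, this gives $\kappa$ distinct $\theta$-tuples. A non-constant indiscernible sequence of them of length $\delta$ would contradict Lemma \ref{lem:sigma}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mainA}]
Let $T$ be the complete theory of a model of $\CODF$ with distinct elements $\seq{c_{\eps}}{\eps<\theta}$ named. It has size $\theta$ and is distal by Fact \ref{fac:codf}. For $\theta=\omega$ we may take $c_{n}=n$, and then $T$ is a definitional expansion of $\CODF$.

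By Proposition \ref{prop:easy}, it is enough to assume $\kappa\not\to(\delta)^{<\omega}_{\theta}$ and prove $\kappa\not\to(\delta)_{T,1}$. Form $\Sigma$ with $K=\C$, $U=(-\frac12,\frac12)$ and $P=\emptyset$. Identify $J$ with $\omega$, and for $b\in K$ write $\nabla b=\seq{b^{(j)}}{j<\omega}$.

Given a finite $\Sigma_{0}\subseteq\Sigma$, take $a$ from Corollary \ref{cor:test} as in the previous proof, and substitute a sufficiently small $t_{0}>0$ for $t$. At the resulting point every expression occurring in $\Sigma_{0}$ is defined. Its value lies in $(-\frac12,\frac12)$ if the formula is positive, and in $(\frac12,\frac32)$ if it is negated. These are open conditions on finitely many coordinates. By Lemma \ref{lem:jets}, they are also satisfied by tuples of the form $\nabla b_{\xi}$.

By saturation there are elements $\seq{b_{\xi}}{\xi<\kappa}$ such that $\seq{\nabla b_{\xi}}{\xi<\kappa}$ realizes $\Sigma$. If a sequence of the $b_{\xi}$ is indiscernible, then so is the corresponding sequence of the $\nabla b_{\xi}$. By Lemma \ref{lem:sigma}, the set $\{b_{\xi}\mid\xi<\kappa\}$ witnesses $\kappa\not\to(\delta)_{T,1}$.
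\end{proof}

\begin{rem}
Hanson \cite{Han} used the Kaplan--Shelah theory as an example of a dependent theory with unbounded $k$-splitting for every $k$. By Facts \ref{fac:erdos} and \ref{fac:positive}(3), every countable theory as in Main Theorem \ref{mainB} has unbounded $k$-splitting for every $k$. This includes $\Th(\mathbb{Q}_{p})$ and the completions of $\ACVF$. For $\RCF$ it already follows from Fact \ref{fac:KSRCF} and \cite{Wat}.
\end{rem}

\section{Dichotomies}\label{sec:dichotomy}

In several classes of theories, Theorem \ref{thm:separating} accounts for every failure of a ZFC bound.

\begin{thm}\label{thm:dichotomy}
Let $T$ be a countable complete theory of one of the following:
\begin{enumerate}
\item an o-minimal expansion of an ordered group;
\item an infinite field, possibly with extra structure, of finite dp-rank;
\item a large field in the language of rings.
\end{enumerate}
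Then exactly one of the following holds.
\begin{itemize}
\item[(a)] For all $\delta\geq\omega$, $\beth_{3}(|\delta|+2^{\aleph_{0}})^{+}\to(\delta)_{T,\omega}$.
\item[(b)] For all $\kappa$ and all $\delta\geq\omega$, $\kappa\to(\delta)_{T,\omega}$ iff $\kappa\to(\delta)^{<\omega}_{\omega}$.
\end{itemize}
Alternative (a) holds in case (1) iff no ordered field is definable in $\C$, in case (2) iff $T$ is stable, and in case (3) iff the field is separably closed.
\end{thm}

We use the following structure theorems.

\begin{fact}\label{fac:structure}
\leavevmode
\begin{enumerate}
\item \cite{LP,PS} Let $T$ be the theory of an o-minimal expansion of an ordered group. Either a real closed ordered field is definable in $\C$, or some model of $T$ is a reduct of an ordered vector space over an ordered division ring, with constants named.
\item \cite{Joh} An unstable field of finite dp-rank, possibly with extra structure, has a definable V-topology. In particular it has a non-discrete Hausdorff field topology with a basis of definable sets.
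\item \cite{Woo} Separably closed fields are stable.
\end{enumerate}
\end{fact}

We also need a bound for vector spaces. It is an infinite counterpart of the fact that semilinear hypergraphs have small Ramsey numbers \cite{JT}.

\begin{lem}\label{lem:linear}
Let $T$ be the theory of a non-zero ordered vector space over a countable ordered division ring, with countably many constants named. Then $T$ satisfies (a).
\end{lem}

\begin{proof}
Let $\mu=|\delta|+2^{\aleph_{0}}$ and $\gamma=\delta+\omega$. By the Erd\H{o}s--Rado theorem, $\beth_{3}(\mu)^{+}\to(\mu^{+})^{4}_{\mu}$. So among $\beth_{3}(\mu)^{+}$ many $\omega$-tuples we can find distinct $\seq{a_{i}}{i\leq\gamma}$ such that the type of an increasing $k$-tuple from the sequence depends only on $k$, for $k\leq4$. We show that $\seq{a_{i}}{0<i<\gamma}$ is indiscernible. Write $x\sim y$ if $x$ and $y$ are non-zero and $|x|\leq N|y|$ and $|y|\leq N|x|$ for some $N<\omega$.

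First let $\Lambda$ be a linear form in finitely many coordinates, and put $b_{i}=\Lambda(a_{i})$. We claim that, for some $p\in\{0,\gamma\}$, the elements $d_{i}=b_{i}-b_{p}$ ($0<i<\gamma$) are either all zero, or all non-zero and pairwise inequivalent under $\sim$. The sequence $\langle b_{i}\rangle$ is constant or strictly monotone, and we may assume that it is increasing. There are two cases.
\begin{itemize}
\item Suppose $b_{k}-b_{j}\geq b_{j}-b_{i}$ for all $i<j<k$. Take $p=0$. Then $d_{k}\geq2d_{j}>0$ for $0<j<k<\gamma$, so $d_{n+1}\geq2^{n}d_{1}$. All triples $(a_{0},a_{j},a_{k})$ have the same type, so $d_{k}\geq2^{n}d_{j}$ for all $0<j<k<\gamma$ and all $n$.
\item Otherwise $b_{k}-b_{j}<b_{j}-b_{i}$ for all $i<j<k$. Take $p=\gamma$. Then $|d_{i}|\geq2|d_{j}|>0$ for $0<i<j<\gamma$, and the same argument applies to the triples $(a_{i},a_{j},a_{\gamma})$.
\end{itemize}

By quantifier elimination \cite[Chapter 1, \S7]{vdD}, it suffices to show that the sign of an expression $c+\sum_{l<n}\Lambda_{l}(a_{i_{l}})$, with $c$ a closed term, is the same for all $0<i_{0}<\dots<i_{n-1}<\gamma$. By the claim we can rewrite it as
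\[
c'+\sum_{l<n}d^{l}_{i_{l}},
\]
where $c'$ is a fixed term in $a_{0},a_{\gamma}$ and each sequence $\langle d^{l}_{i}\rangle$ is as above. Discard the summands that are identically zero.

The sign of each remaining summand, and each inequality $|x|\leq N|y|$ between two of them, is determined by the type of an increasing tuple of length at most $4$. So none of these depends on the indices. No two summands are $\sim$-equivalent. Indeed, if $d^{l}_{i_{l}}\sim d^{m}_{i_{m}}$ with $l<m$, then $d^{m}_{2}\sim d^{l}_{1}\sim d^{m}_{3}$, contrary to the claim; the same argument applies with $c'$ in place of $d^{l}_{i_{l}}$. Hence, unless the sum is empty, the summand of largest absolute value determines its sign. Both the position and the sign of that summand are independent of the indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
By Fact \ref{fac:erdos}, $\beth_{3}(2^{\aleph_{0}})^{+}\not\to(\omega)^{<\omega}_{\omega}$, so (a) and (b) exclude each other.

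(1) If an ordered field is definable, (b) holds by Main Theorem \ref{mainB}. Otherwise, by Fact \ref{fac:structure}(1), $T$ is a reduct of the theory of an ordered vector space with constants. By quantifier elimination, the countably many symbols of $T$ are defined by quantifier-free formulas involving countably many scalars and constants. So we may restrict to a countable division subring and countably many constants. Lemma \ref{lem:linear} now applies, and (a) passes to reducts.

(2) If $T$ is stable, (a) follows from Fact \ref{fac:positive}(1). Otherwise Fact \ref{fac:structure}(2) provides disjoint definable neighborhoods of $0$ and $1$. The first is separating by Lemma \ref{lem:separating}(1), so Theorem \ref{thm:separating} gives (b).

(3) If the field is separably closed, (a) follows from Facts \ref{fac:structure}(3) and \ref{fac:positive}(1). Otherwise (b) holds by Main Theorem \ref{mainB}.
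\end{proof}

\end{document}
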